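\documentclass[aps,prx,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathbb{I}}

\begin{document}
\title{Optimal quantum waste management:\\
The trade-off between secret key and private randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The systems left over after secret key distillation can be turned into private randomness. So far only achievable rates were known, for two particular key protocols. We characterize the optimal trade-off for every bipartite state, with one-way or unlimited two-way communication. In closed laboratories with free local noise, the largest randomness rate compatible with key rate $K$ is $\log|AB|-H(AB)-2K-W(K)$. Here $W(K)$ is the least asymptotic information cost of a key protocol, conditioned on the eavesdropper. For one-way communication we reduce this to a regularized optimization over measurements, and we find the whole trade-off in closed form for maximally correlated and erased states. On noisy isotropic states we improve the known Devetak--Winter sequential protocol in key and randomness at once. For the Gottesman--Lo protocol at fidelity $0.79$, the randomness rate rises from the reported $0.114$ to $0.337$. The characterization extends to local purity as a third resource.
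\end{abstract}

\maketitle

{\it Introduction}.--- A protocol that distills secret key from noisy entangled states leaves much of its input behind, including rejected pairs, check systems and the shield that protects the key~\cite{HHHO}. Horodecki, Srivastava, Sikorski and Das~\cite{HSSD} proposed to extract a second resource from such residuals, and they obtained two achievable rates of private randomness. After the coherent Devetak--Winter (DW) protocol~\cite{DW}, whose key rate is $I(X;B)-I(X;E)$, Alice's shield yields $I(X;E)$ private bits per copy. From the pairs rejected by the Gottesman--Lo (GL) protocol~\cite{GL}, they report about $0.114$ bits per copy for the isotropic state of fidelity $0.79$. They give no converse, and they ask whether optimal key protocols also leave something of value.

Private randomness alone was studied by Yang, Horodecki and Winter~\cite{YHW}. They showed that two parties can extract it at the total rate $\log|AB|-H(AB)$, and they noted an inequality between the separately optimized rates of key and of one-sided randomness. Their model comes from the theory of local purity~\cite{OHHH,deficit}, in which a complementarity between purity and entanglement was observed~\cite{compl}. Devetak~\cite{Dev} determined the one-way distillable purity and asked about two-way protocols and about distilling several resources together. Recent work treats multiparty purity distillation~\cite{BP}, two-round distillation of common randomness~\cite{Wilde26} and the trade of resources between agents~\cite{BSH}. To our knowledge, the pairs of key and randomness rates that can be obtained from the same copies have not been determined.

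{\it Idea}.--- Instead of examining residual systems one at a time, we keep a budget for the whole protocol. The budget is the purity of the input. A private random bit takes one unit of it. A key bit takes two, since it occupies a register in each laboratory. Public discussion takes a further share, because it raises the entropy of the laboratories. However, it need not be paid for in full. The part of a message that Eve can predict costs nothing, and the part that is mere measurement noise can be drawn from a free source. We show that what remains is exactly the unavoidable loss.

{\it Main results}.--- Result~\ref{res:main} gives the optimal randomness rate at every key rate, for every state. Its direct part applies to any key protocol and preserves the key rate. Its converse allows any number of rounds and does not assume that the key is distilled first. We then derive explicit rates that exceed both rates of Ref.~\cite{HSSD} (Results~\ref{res:GL}--\ref{res:iso}). For erased states we obtain the one-way and two-way trade-offs exactly, and they differ (Result~\ref{res:erased}). Finally, we add local purity as a third resource (Result~\ref{res:three}).

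{\it Notations and setting}. All systems are finite dimensional and logarithms are binary. We write $H$ for entropy, $I$ for (conditional) mutual information and $h$ for the binary entropy. Eve holds the system $E$ that purifies the input $\rho_{AB}$. The global and local purities are
\begin{align*}
P&:=\log|AB|-H(AB)=P_A+P_B+I(A;B),\\
P_A&:=\log|A|-H(A),\qquad P_B:=\log|B|-H(B).
\end{align*}

A qubit in the state $\ket0$, which we call a {\it blank}, already gives one private bit. An optimal rate therefore exists only if blanks are counted. We use the model of Ref.~\cite{YHW} with free noise. A {\it closed protocol} is a finite sequence of the following operations:
\begin{enumerate}
\item[(i)] a local unitary;
\item[(ii)] sending a register through a completely dephasing channel whose environment goes to Eve;
\item[(iii)] adding {\it noise}, that is, a maximally mixed system whose purification Eve holds;
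\item[(iv)] adding a blank.
\end{enumerate}
At the end, qubit registers $K_A,K_B,R_A,R_B$ are measured in the computational basis, and everything else stays in the laboratories. Ideally $K_A=K_B$, and $K_A,R_A,R_B$ are jointly uniform and independent of Eve. The error is the trace distance from this ideal. A pair $(K,R)$ of nonnegative rates is {\it achievable} if there are closed protocols on $n\to\infty$ copies, with vanishing error and $o(n)$ blanks, that give $nK-o(n)$ key bits and $nR-o(n)$ bits in $R_AR_B$. Maximally mixed states are also the free states for private randomness in Ref.~\cite{HSSD}. That work does not charge the ancillas of the key stage, whereas we do.

By a {\it key protocol} we mean an ordinary protocol of local operations and public communication, with unrestricted ancillas. It acts on $m$ copies, has messages $T=T_1\ldots T_r$ and produces a key of $\kappa$ bits. We take its coherent version~\cite{HHHO}, in which each local operation is dilated to an isometry and nothing is discarded. Let $S_i$ be the whole laboratory of the party who receives $T_i$. We define the {\it waste} $w$ and the {\it revealed correlation} $b$ by
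\begin{equation}\label{eq:wb}
\begin{split}
w&:=\sum_i I(T_i;S_i|E^mT_{<i}),\\
b&:=\sum_i I(T_i;S_i|T_{<i}).
\end{split}
\end{equation}
They are analogues of the information cost of a classical interactive protocol~\cite{BR}. Let $\mathcal S$ be the set of limits $(K,\bar w,\bar b)$ of $(\kappa,w,b)/m$ along sequences of key protocols with $m\to\infty$ and vanishing error. This set is compact, and $K$ ranges from $0$ to the distillable key $K_D$. Put
\begin{equation}
W(K):=\min\{\bar w:(K,\bar w,\bar b)\in\mathcal S\}.
\end{equation}
When all messages go from Alice to Bob we write $K_\to$ and $W_\to$. Running a protocol on a fraction $\lambda$ of the copies shows that $W(\lambda K)\le\lambda W(K)$, and likewise for $W_\to$.

\begin{result}\label{res:main}
For every state $\rho_{AB}$, a pair $(K,R)$ is achievable if and only if $K\le K_D$ and
\begin{equation}\label{eq:main}
R\le P-2K-W(K).
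\end{equation}
The right-hand side is at least $P_A+P_B$. The same statements hold for one-way protocols with $K_\to$ and $W_\to$. With two-way communication, all the randomness can be delivered to Alice.
\end{result}

At $K=0$ this is the rate of Ref.~\cite{YHW}. The proof is in Supplemental Material B--D.

{\it Idea of the proof of Result~\ref{res:main}}. We run many copies of a given key protocol in parallel. In each round we use measurement compression~\cite{Winter,BRW}, with free noise in the role of shared randomness. After the last round the parties compress their residuals. This returns the blanks that they borrowed, together with a surplus at rate $P_A+P_B+\bar b$. Alice then makes a Bell measurement on her compressed residual and fresh noise, which teleports the residual to Eve, and she hashes the outcome. This step extends the entanglement-swapping example of Ref.~\cite{YHW}. It converts the remaining correlations into randomness at rate $I(A;B)-\bar w-\bar b-2K$. The two contributions add up to $P-2K-\bar w$.

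For the converse we show that every closed protocol raises the entropy of the laboratories by at least $w$. The difficulty is that the parties need not keep old messages. They can mix a received register into later operations, and then Eve's copy of it is no longer classical. We handle this by following the cross entropy between the true state and the image of the identity operator under the same protocol. That image is a product operator for each transcript, so data processing applies to each party separately.

{\it Illustrations}.--- Two simple cases show how Eq.~\eqref{eq:main} is used.

{\it Toy example 1 (Key without discussion)}: Let $\rho_{AB}=\sum_{x,y}\alpha_{xy}\ket{xx}\bra{yy}$ be maximally correlated. This class contains the pure states and the mixtures of two Bell states. Measuring and applying a fixed hash function gives key at rate $H(X|E)=H(B)-H(AB)$ with no messages. The relative entropy bound~\cite{HHHO} shows that this rate is $K_D$. Hence $W=0$, and the achievable region is exactly
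\begin{equation}
K\le H(B)-H(AB),\qquad 2K+R\le P .
\end{equation}

{\it Toy example 2 (A worthless residual)}: A private state~\cite{HHHO} with $\kappa$ key bits is a twisted product of $\kappa$ Bell pairs and a shield state. If the shield state is maximally mixed, then $P=2\kappa$. Thus $K_D=\kappa$, and no protocol that attains this rate gives randomness at a positive rate, however large the shield is.

{\it Remark 1}. For private randomness, this answers the question of Ref.~\cite{HSSD} about optimal key protocols. Randomness is available at the key rate $K_D$ exactly when $W(K_D)<P-2K_D$. This holds whenever one marginal of $\rho_{AB}$ is not maximally mixed, but it fails for some mixed states.

{\it Main Examples}. We now turn to the protocols studied in Ref.~\cite{HSSD}. The two-qubit isotropic state $\rho_f$ has weight $f$ on $(\ket{00}+\ket{11})/\sqrt2$ and weight $g=(1-f)/3$ on each of the other Bell states. Its bit error rate is $Q=2g$.

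{\it Main example 1 (Two-way protocols)}: For protocols that begin by measuring every copy, one bound covers all choices of post-processing.

\begin{result}\label{res:GL}
Let Alice and Bob measure each copy in fixed orthonormal bases, with outcomes $X$ and $Y$. Suppose that two-way classical post-processing, deterministic apart from public coins, gives key at rate $K$. Then $(K,R)$ is achievable with
\begin{equation}\label{eq:GL}
R=\log|AB|-H(XY)-K .
\end{equation}
In particular, the GL protocol on a Bell-diagonal state with bit error rate $Q$ gives $K+R=1-h(Q)$, for any sequence of its steps B and P.
\end{result}

{\it Derivation of the rate}: Fix the public coins to a value whose error is at most the average. Then $T$ and $K_A$ are functions of $X^mY^m$. Since $T_i$ is classical, the $i$th term of $w$ is at most $H(T_i|E^mT_{<i})$. Secrecy gives $H(K_A|TE^m)\ge\kappa-o(m)$. Therefore
\[
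w+\kappa-o(m)\le H(TK_A|E^m)\le mH(XY|E).
\]
Eve's state is pure given $XY$, so $H(XY|E)=H(XY)-H(AB)$. Result~\ref{res:main} now gives Eq.~\eqref{eq:GL}. In its prepare-and-measure form, the GL protocol is such a post-processing of computational-basis outcomes~\cite{GL}, and then $H(XY)=1+h(Q)$.\qed

For $\rho_f$, one step B followed by one-way distillation has key rate
\begin{equation}\label{eq:Bstep}
K=\frac{p_s}{2}\Big[1-H\Big(\tfrac{f^2+g^2}{p_s},\tfrac{2fg}{p_s},\tfrac{2g^2}{p_s},\tfrac{2g^2}{p_s}\Big)\Big],
\end{equation}
where $p_s=Q^2+(1-Q)^2$. At $f=0.79$ we have $K\approx0.0791$ and $1-h(Q)\approx0.4158$. Hence $R\approx0.337$, almost three times the value reported in Ref.~\cite{HSSD}.

{\it Main example 2 (One-way protocols)}: With one-way communication, the optimization over protocols reduces to one over measurements.

\begin{result}\label{res:oneway}
The one-way achievable region is the closure of the set of nonnegative pairs that satisfy
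\begin{equation}\label{eq:oneway}
\begin{split}
mK&\le I(X;B^m|V)-I(X;E^m|V),\\
m(K+R)&\le mP-I(VX;B^m|E^m)
\end{split}
\end{equation}
for some $m$ and some POVM on $A^m$ with outcomes $(V,X)$. Except for a rate $P_B$, all the randomness can be produced on Alice's side.
\end{result}

The proof is in Supplemental Material E. Take $m=1$, a constant $V$ and a complete measurement $X$. Then $I(X;B|E)=H(A)-I(X;E)$, and the DW key rate is $H(B)-H(AB)$. When this rate is nonnegative, it comes with
\begin{equation}\label{eq:DWplus}
R=I(X;E)+P_A+P_B .
\end{equation}
This exceeds the rate $I(X;E)$ of Ref.~\cite{HSSD} unless both marginals are maximally mixed.

Isotropic states do have maximally mixed marginals, and there the gain comes from another measurement. Let Alice flip her computational-basis outcome with probability $q$. Kraus, Gisin and Renner~\cite{KGR} found that this can raise the key rate. One might expect the flips to consume randomness, but Eq.~\eqref{eq:oneway} shows that they save it. Put
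\begin{gather*}
Q_q=Q+q-2Qq,\qquad s=\frac{Q}{2(1-Q)},\\
\lambda_q=\tfrac12\Big(1-\sqrt{1-16q(1-q)s(1-s)}\Big).
\end{gather*}

\begin{result}\label{res:iso}
For $\rho_f$, define
\begin{equation}\label{eq:iso}
\begin{split}
K_q={}&1-H(AB)+h(Q)-h(Q_q)\\
&+Qh(q)+(1-Q)h(\lambda_q),\\
R_q={}&2-H(AB)-2K_q-h(Q_q)+h(q).
\end{split}
\end{equation}
If $K_q\ge0$, then $(K_q,R_q)$ is achievable one-way, with all the randomness on Alice's side. The pair $(K_0,R_0)$ is that of Ref.~\cite{HSSD}. For every $f<1$ with $K_0>0$, all sufficiently small $q>0$ give both $K_q>K_0$ and $R_q>R_0$.
\end{result}

The proof is in Supplemental Material F. Table~\ref{tab} lists some values.

\begin{table}[t]
\caption{Rate pairs $(K,R)$ for $\rho_f$. Our pairs are values of Eqs.~\eqref{eq:GL}, \eqref{eq:Bstep} and \eqref{eq:iso}. The figure $0.114$ is quoted from Ref.~\cite{HSSD}, and the key rate in that row is for one step B. The last column bounds $R$ for every protocol at our key rate.}
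\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$f$ & Protocol & Ref.~\cite{HSSD} & This work & $P-2K$\\
\hline
0.79 & GL & $(0.079,0.114)$ & $(0.079,0.337)$ & 0.768\\
0.82 & $q=0.15$ & $(0.0346,0.436)$ & $(0.0386,0.782)$ & 0.957\\
0.85 & $q=0.02$ & $(0.1524,0.379)$ & $(0.1526,0.471)$ & 0.847\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Main example 3 (Erased states)}: Let $\Phi_d$ be maximally entangled in local dimension $d$, let $\ket e$ be an erasure flag, and let
\[
\rho_{AB}=(1-\epsilon)\Phi_d+\epsilon\,\frac{\id_A}{d}\otimes\proj e_B,\qquad 0<\epsilon<\tfrac12 .
\]
The key rates of this state are well known. We obtain its whole trade-off.

\begin{result}\label{res:erased}
The two-way achievable region is
\[
K\le(1-\epsilon)\log d,\qquad R\le P-2K .
\]
The one-way achievable region is
\[
K\le(1-2\epsilon)\log d,\qquad R\le P-2K-\frac{\epsilon}{1-2\epsilon}K .
\]
\end{result}

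The proof is in Supplemental Material G. Thus every one-way protocol with a positive key rate produces waste, and a message from Bob removes it. At the DW key rate, Ref.~\cite{HSSD} gives $R=\epsilon\log d$. The optimum is $P_B+\epsilon\log d$ one-way and $P_B+2\epsilon\log d$ two-way.

{\it Formalism}.--- Reference~\cite{HSSD} also envisages chains of more than two resources. Our proof settles one such case, in which the third resource is local purity, or equivalently extractable work~\cite{OHHH}. Let a closed protocol also output blanks at a total rate $C$, and include their deviation from $\ket{0\cdots0}$ in the error.

\begin{result}\label{res:three}
A nonnegative triple $(K,C,R)$ is achievable if and only if there is a point $(K,\bar w,\bar b)\in\mathcal S$ with
\begin{equation}\label{eq:three}
C\le P_A+P_B+\bar b,\qquad 2K+C+R\le P-\bar w .
\end{equation}
The same holds when both closed protocols and key protocols are one-way.
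\end{result}

{\it Remark 2}. At $K=R=0$ the largest purity rate is $P_A+P_B+D_\leftrightarrow$, where $D_\leftrightarrow$ is the two-way distillable common randomness, net of communication (Supplemental Material H). Devetak proved the one-way identity and asked whether it extends to two-way protocols~\cite{Dev}. With free noise, it does. Wilde~\cite{Wilde26} has shown that $D_\leftrightarrow$ exceeds its one-way counterpart on nontrivial qubit isotropic states, so the two identities give different rates.

{\it Discussion}.--- The purity of the input divides into key, private randomness and the waste of the public discussion. Good management of residuals thus amounts to choosing a key protocol with small waste. Result~\ref{res:iso} shows that this choice matters even among protocols with nearly the same key rate.

The characterization has limits. Like $K_D$, the function $W$ involves an optimization over protocols on arbitrarily many copies, and we have evaluated it only for special families. For isotropic states we have bounds, and we do not claim that the rates in Table~\ref{tab} are optimal. We have also not proved that $W(K)>0$ for any state under unlimited two-way communication. Finally, our protocols use free noise and collective coherent operations. The trade-off without noise, and efficient implementations, remain open.

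\section*{Supplemental Material}

\subsection{Preliminaries}

We use standard facts from Ref.~\cite{book}: strong subadditivity, data processing, Fano's inequality, continuity of conditional entropy, gentle measurement and Uhlmann's theorem. For a sequence of states on $XY$, write $H_{\min}(X|Y)\gtrsim\lambda_n$ if they are within $o(1)$, in trace norm, of operators $\tau$ with
\[
0\le\tau\le2^{-\lambda_n}\,\id_X\otimes\sigma_Y
\]
for some states $\sigma_Y$. Dephasing shows that $\tau$ and $\sigma_Y$ can be taken classical on every classical register. The following hold for fixed $\delta>0$ as $n\to\infty$.

(F1) {\it Equipartition}~\cite{TCR}. For $n$ copies of a state, $H_{\min}(X^n|Y^n)\gtrsim nH(X|Y)-o(n)$.

(F2) {\it Hashing}~\cite{TSSR}. Let $X$ be a bit string with $H_{\min}(X|Y)\gtrsim\lambda_n$. For any length up to $\lambda_n-\delta n$, some surjective linear function of $X$ of that length is within $o(1)$ of being uniform and independent of $Y$. Adding a $j$-bit function of $X$ to $Y$ lowers $\lambda_n$ by at most $j$.

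(F3) {\it Compression}~\cite{book,CK}. If $U$ is classical, then for each value of $U^n$ there is a subspace of $X^n$, of dimension at most $2^{n(H(X|U)+\delta)}$, and these subspaces carry average weight $1-o(1)$. For classical $X$ they are sets of sequences. If $X$ is a bit string, then $X^n$ can be recovered with vanishing error from a surjective linear function of length at most $n(H(X)+\delta)$.

(F4) {\it Quantum side information}~\cite{DW03}. For classical $X$, the holder of $Y^n$ can recover $X^n$ with vanishing error from a function of $X^n$ of length at most $n(H(X|Y)+\delta)$. By gentle measurement, the decoding disturbs the state by $o(1)$.

We next record how entropies change in a key protocol on $m$ copies. Let $\cA$ and $\cB$ be the laboratories in its coherent version. In Secs.~A--D, $E$ stands for all copies of the purifying system. Given the messages $t$ so far, the state $\omega^t$ of $\cA\cB E$ is pure. Put
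\begin{gather*}
a_i=I(T_i;S_iE|T_{<i}),\qquad b_i=I(T_i;S_i|T_{<i}),\\
e_i=I(T_i;E|T_{<i}).
\end{gather*}
Let $a,b,e$ be their sums, so that $w=a-e$. Let $a_A$ be the sum of $a_i$ over the rounds in which Alice sends, and $b_A$ the sum of $b_i$ over those in which she receives. Define $a_B$ and $b_B$ likewise.

Conditioned on the transcript, round $i$ lowers the entropy of the receiver by $b_i$ and that of $E$ by $e_i$. It lowers the entropy of the sender by $a_i$, because the sender purifies $S_iE$. At the end, therefore,
\begin{equation}\label{eq:book}
\begin{split}
H(\cA|T)&=mH(A)-a_A-b_A,\\
H(\cB|T)&=mH(B)-a_B-b_B,\\
H(\cA\cB|T)&=mH(AB)-e,\\
I(\cA;\cB|T)&=mI(A;B)-w-b .
\end{split}
\end{equation}
In particular $w+b\le mI(A;B)$, so $\mathcal S$ is bounded. It is closed by a diagonal argument.

We write the final laboratories as $\cA=K_AA'$ and $\cB=K_BB'$. Where $K_A$ or $K_B$ appears by name in an entropy, it has been measured. Put
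\begin{equation}
\eta:=\max\{H(K_A\oplus K_B),\ \kappa-H(K_A|TE)\}.
\end{equation}
Then $H(K_A|K_B)\le\eta$, and hence
\begin{equation}\label{eq:eta}
I(K_A;K_B|T)\ge\kappa-2\eta,\qquad I(K_A;E|T)\le\eta .
\end{equation}
If the error vanishes and $\kappa=O(m)$, then $\eta=o(m)$ by Fano's inequality and continuity.

\subsection{Recycling an arbitrary key protocol}

\begin{proposition}\label{prop:direct}
Fix a key protocol on $m$ copies and $\delta>0$. There are closed protocols on $nm$ copies, with error vanishing as $n\to\infty$, in which each party adds $c=O(n)$ blanks and the outputs are at least
\begin{enumerate}
\item[(a)] $n(\kappa-2\eta-\delta)$ key bits;
\item[(b)] $n(mI(A;B)-w-b-2\kappa-\delta)$ private bits for Alice;
\item[(c)] $c+n(mP_A+b_A-2\eta-\delta)$ blanks for Alice, and $c+n(mP_B+b_B-2\eta-\delta)$ blanks for Bob.
\end{enumerate}
They are one-way if the key protocol is one-way.
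\end{proposition}

\begin{proof}
We prove the claim with $O(\delta)$ in place of $\delta$, where the constant depends only on the key protocol. An output whose stated length is negative is omitted.

To {\it announce} a register means to append it to the {\it record}. There is a single record. It is sent as a whole through the dephasing channel whenever the other party has to act, and it is used only as a control in the computational basis. It is therefore classical for everyone, including Eve. For the same reason, it does not matter whether a register is dephased when it is announced or when it is next sent. We do not count the record as part of either laboratory.

We say that the parties {\it hold} a state if their laboratories contain its image under local isometries, which may depend on the record. We take $c$ to be a sufficiently large multiple of $n$. Then each local isometry below can be performed by a unitary, and each qubit register below can be split off.

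{\it Step 1: running $n$ copies of the key protocol.} We show by induction that, up to error $o(1)$, the parties hold $n$ copies of the state after round $i$. The record encodes $T_{\le i}^n$, and Eve's additional systems are in a state determined by the record. This is true for $i=0$.

Suppose that Alice sends in round $i$. Write $u$ for the value of $T_{<i}^n$ and $t$ for that of $T_i^n$. By (F1) and (F2), there is a function $\phi(t)$ with
\[
\nu_i\ge n[H(T_i|S_iET_{<i})-2\delta]
\]
bits, possibly none, that is within $o(1)$ of being uniform and independent of $(S_iET_{<i})^n$. By (F3), there are sets $\mathcal G_u$ of sequences $t$, of average probability $1-o(1)$, whose elements have distinct labels $l_u(t)$ of
\[
\mu_i=\lceil n(H(T_i|T_{<i})+\delta)\rceil
\]
bits. Alice adds $\nu_i$ qubits of noise $N'$, purified by Eve's system $N$. Compare the vectors
\begin{align*}
\ket{\alpha_u}&=\ket{\omega^u}\ket{\Phi}_{N'N},\\
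\ket{\beta_u}&\propto\sum_{t\in\mathcal G_u}\sqrt{p(t|u)}\,\ket{l_u(t)}_F\ket{\omega^{ut}}\ket{\phi(t)}_N ,
\end{align*}
where $\Phi$ is maximally entangled and $F$ belongs to Alice. On $S_i^nE^nN$, the first vector has marginal $\omega^u_{S_i^nE^n}\otimes\id_N/2^{\nu_i}$. Up to $o(1)$ on average over $u$, the second has marginal
\[
\sum_t p(t|u)\,\omega^{ut}_{S_i^nE^n}\otimes\proj{\phi(t)} .
\]
By the choice of $\phi$, these marginals are $o(1)$-close on average. Uhlmann's theorem gives unitaries on Alice's side, controlled by $u$, that take $\alpha_u$ to $\beta_u$ with average error $o(1)$. She applies them and announces $F$. This completes the induction, since Bob's rounds are symmetric. The final local isometries of the key protocol need no announcement.

In round $i$ the sender gains $\nu_i$ qubits and loses $\mu_i$, and $\mu_i-\nu_i\le n(a_i+O(\delta))$. The logarithm of the dimension of Alice's laboratory is thus at least
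\begin{equation}\label{eq:dim}
c+n\big(m\log|A|-a_A-O(\delta)\big).
\end{equation}

From now on the key registers are only used as controls, permuted in the computational basis, or announced. We may therefore treat them as already measured. Alice performs all her remaining operations first, and then sends the record to Bob, who performs his. In particular, a one-way protocol stays one-way.

{\it Step 2: recovering blanks.} Controlled on $K_A^nT^n$, Alice uses (F3) to compress $A'^n$ into a register $\tilde A$ of $\lceil n(H(A'|K_AT)+\delta)\rceil$ qubits. Apart from $K_A^n\tilde A$, her laboratory is then $o(1)$-close to a fixed pure state. A pure system of dimension $D$ gives $\lfloor\log D\rfloor$ blanks: she adds that many noise qubits and moves their state into it.

The state of $A'\cB E$ is pure given $K_AT$. With Eq.~\eqref{eq:eta} this gives
\begin{equation}\label{eq:Aprime}
\begin{split}
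H(A'|K_AT)&=H(\cA|T)-I(K_A;\cB E|T)\\
&\le H(\cA|T)-\kappa+2\eta .
\end{split}
\end{equation}
Subtract $n\kappa+\log|\tilde A|$ from Eq.~\eqref{eq:dim} and use Eq.~\eqref{eq:book}. The terms $a_A$ cancel, and we obtain (c) for Alice. Bob does the same with $K_B^n$ as his control.

{\it Step 3: extracting randomness.} Let $Y=(K_ATE)^n$. By (F1), $H_{\min}(A'^n|Y)\gtrsim\lambda$ with $\lambda=nH(A'|K_ATE)-o(n)$. The compression is a projection of weight $1-o(1)$ followed by an isometry, both controlled on the classical part of $Y$. It preserves the defining operator inequality. So the state of $\tilde AY$ is $o(1)$-close to some $\tau\le2^{-\lambda}\id_{\tilde A}\otimes\sigma_Y$.

Alice adds noise of dimension $D=|\tilde A|$, purified by Eve's system $\tilde N$. She rotates the Bell basis of $\tilde A$ and the noise into the computational basis of a register $Z$. As with the key registers, we may treat $Z$ as measured. By the teleportation identity, this maps $\tau$ to
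\[
\frac1{D^2}\sum_z\proj z\otimes U_z\tau_{\tilde NY}U_z^\dagger
\le\frac{2^{-\lambda}}{D}\,\id_Z\otimes\frac{\id_{\tilde N}}{D}\otimes\sigma_Y ,
\]
where the $U_z$ are Pauli operators on $\tilde N$. Hence $H_{\min}(Z|\tilde NY)\gtrsim\lambda+\log D\ge nJ-o(n)$, where
\begin{align*}
J&=H(A'|K_AT)+H(A'|K_ATE)\\
&=H(A'|K_AT)+H(\cB|K_AT)-H(E|K_AT)\\
&\ge[H(\cA|T)-\kappa]+[H(\cB|T)-\kappa]-H(E|T)\\
&=mI(A;B)-w-b-2\kappa .
\end{align*}
The second line uses purity. The third uses the first line of Eq.~\eqref{eq:Aprime} and the fact that $K_A$ has $\kappa$ bits. Alice now applies the linear function of (F2) to $Z$. No blanks are needed, because a surjective linear map extends to an invertible one. This gives (b), and the output is independent of $K_A^n$ and Eve jointly.

{\it Step 4: finishing the key.} Let $x$ and $y$ be the values of $K_A^n$ and $K_B^n$. By (F3), $x\oplus y$ can be recovered from a linear syndrome of at most $n(\eta+\delta)$ bits. Both parties apply an invertible linear map that extends the syndrome map, and obtain $(s_x,x')$ and $(s_y,y')$. Alice announces $s_x$. Controlled on $s_x$ and $s_y$, Bob adds his estimate of $x'\oplus y'$ to $y'$. He then holds $x'$ with probability $1-o(1)$.

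Since $H(K_A|TE)\ge\kappa-\eta$, facts (F1) and (F2) give a linear function of $x'$, of length $n(\kappa-2\eta-O(\delta))$, that is uniform and independent of $(s_x,T^n,E^n)$ up to $o(1)$. Both parties compute it in place. Eve's other systems are either determined by the record or independent of $Y$, so this gives (a).

The key and $s_x$ are functions of $K_A^n$. By Step 3, the key and the randomness are therefore jointly ideal up to $o(1)$. The blanks are nearly pure, so they are nearly independent of everything else.
\end{proof}

\subsection{Entropy production of a closed protocol}

The first lemma is a standard consequence of the Gibbs and Golden--Thompson inequalities; compare Ref.~\cite{FL}.

\begin{lemma}\label{lem:GT}
Let $M_{XL}\ge0$ satisfy $\tr_XM=\id_L$. Every state $\tau_{XL}$ supported within the support of $M$ obeys $H(X|L)_\tau\le-\tr\tau\log M$.
\end{lemma}

\begin{proof}
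For positive definite $M'_{XL}$ and $\sigma_L$, the two inequalities give
\begin{multline*}
H(XL)_\tau+\tr\tau(\log M'+\log\sigma_L)\\
\le\log\tr2^{\log M'+\log\sigma_L}\le\log\tr(M'\sigma_L).
\end{multline*}
Take $M'=M+\xi\id$ and $\sigma_L=\tau_L+\xi\id$, and let $\xi\to0$. The last expression tends to $\log\tr\tau_L=0$.
\end{proof}

Consider a closed protocol on $n$ copies. We may assume that all noise and blanks are added at the start. Let $L_A$ and $L_B$ be the laboratories, now including every received register, and put $L=L_AL_B$. Let $N_A$ and $N_B$ purify the noise of the two parties, and put $\nu=\log|N_AN_B|$.

We associate a key protocol with it as follows. Each party prepares its own noise and keeps the purification, so that $\cA=L_AN_A$ and $\cB=L_BN_B$. Instead of sending a register, the sender measures it and publishes the outcome, and the receiver prepares the corresponding basis state. Averaging over the transcript gives the state of $L$ in the closed protocol. Eve can obtain $ET$ by measuring her systems in the closed protocol, so the error of the key does not increase.

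\begin{proposition}\label{prop:converse}
Let $w$ and $b$ belong to the associated key protocol. Just before the final measurement,
\begin{align}
H(L)&\ge nH(AB)+\nu+w,\label{eq:prod1}\\
H(L_A)+H(L_B)&\ge nH(A)+nH(B)+\nu-b.\label{eq:prod2}
\end{align}
\end{proposition}

\begin{proof}
For each partial transcript $t$ we define positive operators $M_A^t$ on $\cA$ and $M_B^t$ on $\cB$. Initially $M_A$ is the identity on $A^n$ and Alice's blanks, tensored with $\sum_{j,k}\ket{jj}\bra{kk}$ on her noise and $N_A$. The initial $M_B$ is analogous. The operators evolve by the linear maps of the protocol. A local unitary conjugates the corresponding operator. When Alice sends a register $F$ with outcome $j$, we set
\[
M_A^{tj}=\bra j_FM_A^t\ket j_F,\qquad M_B^{tj}=M_B^t\otimes\proj j_F ,
\]
and symmetrically when Bob sends. By induction, the supports of $\omega^t_\cA$ and $\omega^t_\cB$ lie in those of $M_A^t$ and $M_B^t$. Define the cross entropy after round $i$ by
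\[
x_i:=-\sum_tp(t)\big[\tr\omega^t_\cA\log M_A^t+\tr\omega^t_\cB\log M_B^t\big].
\]
Then $x_0=-\nu$, and local unitaries do not change $x_i$.

Suppose that Alice sends in round $i$. Bob's term is unchanged. Indeed, on his old systems the operator $M_B^t$ does not depend on $j$, and his state averaged over $j$ is $\omega^t_\cB$. For Alice's term, apply data processing to the dephasing of $F$:
\[
D\Big(\bigoplus_jp(j|t)\,\omega^{tj}_\cA\Big\|\bigoplus_jM_A^{tj}\Big)\le D(\omega^t_\cA\|M_A^t).
\]
Here $D(\omega\|M)=-H(\omega)-\tr\omega\log M$. So, on average over $t$, her term increases by at most
\[
H(T_i|T_{<i})+H(\cA|T_{\le i})_{\rm after}-H(\cA|T_{<i})_{\rm before}.
\]
This equals $H(T_i|T_{<i})-a_i$. Summing over the rounds gives
\begin{equation}\label{eq:cross}
x_r\le-\nu+H(T)-a .
\end{equation}

Now put $M=\sum_t\proj t\otimes M_A^t\otimes M_B^t$, where the sum includes transcripts of probability zero, and put $X=TN_AN_B$. Tracing $N_AN_B$ out of the initial operator leaves the identity. Hence $\tr_XM$ is the image of the identity under the unitaries and dephasing channels of the closed protocol. These maps are unital, so $\tr_XM=\id_L$.

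Apply Lemma~\ref{lem:GT} to $\tau=\sum_tp(t)\proj t\otimes\omega^t_{\cA\cB}$, for which $-\tr\tau\log M=x_r$. We obtain
\[
H(T)+H(\cA\cB|T)-H(L)\le x_r .
\]
With Eqs.~\eqref{eq:cross} and \eqref{eq:book}, this gives $H(L)\ge\nu+a+nH(AB)-e$, which is Eq.~\eqref{eq:prod1}.

The state $\tau'=\sum_tp(t)\proj t\otimes\omega^t_\cA\otimes\omega^t_\cB$ has the same cross entropy, and the same marginals on $L_A$ and on $L_B$. Subadditivity and Lemma~\ref{lem:GT} give
\begin{align*}
H(L_A)+H(L_B)&\ge H(L)_{\tau'}\\
&\ge\nu+a+H(\cA|T)+H(\cB|T).
\end{align*}
By Eq.~\eqref{eq:book}, this is Eq.~\eqref{eq:prod2}.
\end{proof}

\subsection{Proof of Results~\ref{res:main} and~\ref{res:three}}

{\it Achievability.} Fix $(K,\bar w,\bar b)\in\mathcal S$ and a sequence of key protocols that converges to it. For one member of the sequence, run the protocol of Proposition~\ref{prop:direct} on $\ell$ blocks in turn, and feed the blanks from each block into the next. The errors add. By (c), each party needs an outside supply of at most $c+\ell n(2\eta+\delta)$ blanks for $\ell nm$ copies. At the end Alice holds at least $\ell n(mP_A+b_A-2\eta-\delta)$ blanks, and similarly for Bob.

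Let $n\to\infty$, then $\ell\to\infty$, then $\delta\to0$, and finally $m\to\infty$. Along a diagonal sequence, the error and the outside supply per copy both vanish. The key rate tends to $K$, and the other two rates are at least
\begin{align*}
C^*&=P_A+P_B+\bar b,\\
R^*&=\max\{0,\ I(A;B)-\bar w-\bar b-2K\}.
\end{align*}
Thus $C^*+R^*\ge P-2K-\bar w$. A Hadamard gate turns any blank into a private bit, so every triple that satisfies Eq.~\eqref{eq:three} is achievable.

{\it Converse.} Take closed protocols that achieve $(K,C,R)$, and shorten their outputs so that the rates converge to exactly these values. Pass to a subsequence along which the associated key protocols converge to a point $(K,\bar w,\bar b)\in\mathcal S$. The laboratories have total size
\[
\log|L|=n\log|AB|+\nu+o(n).
\]
The output blanks have entropy $o(n)$, so subadditivity gives
\[
H(L_A)+H(L_B)\le\log|L|-nC+o(n).
\]
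Comparison with Eq.~\eqref{eq:prod2} gives $C\le P_A+P_B+\bar b$.

Next apply Hadamard gates to the output blanks, which does not change $H(L)$. Let $O$ consist of all output registers, including both copies of the key, so that $\log|O|=n(2K+C+R)+o(n)$. Let $\tilde E$ be everything that Eve holds in the closed protocol. The state of $L\tilde E$ is pure. After $O$ is measured, the rest of $L$ purifies $\tilde E$ for each outcome. Privacy and continuity give $I(O;\tilde E)=o(n)$. Therefore
\begin{align*}
H(L)=H(\tilde E)&=H(\tilde E|O)+I(O;\tilde E)\\
&\le\log|L|-\log|O|+o(n).
\end{align*}
Comparison with Eq.~\eqref{eq:prod1} gives $2K+C+R\le P-\bar w$.

Both arguments preserve the direction of communication, so Result~\ref{res:three} is proved. Setting $C=0$ gives Eq.~\eqref{eq:main}. Its right-hand side is at least $P_A+P_B$, because the rate $C^*$ is achievable as randomness. With two-way communication, Bob can send his blanks to Alice through the dephasing channel, and she then produces all the randomness. This proves Result~\ref{res:main}.\qed

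\subsection{The one-way region}

In a one-way key protocol Bob may postpone all his operations. Then $w=I(T;B^m|E^m)$, $b_B=I(T;B^m)$ and $b_A=0$.

{\it Converse of Result~\ref{res:oneway}.} The pair $(V,X)=(T,K_A)$ is the outcome of a POVM on $A^m$. Bob obtains $K_B$ from $B^mT$, so Eq.~\eqref{eq:eta} gives
\[
I(X;B^m|V)-I(X;E^m|V)\ge\kappa-3\eta .
\]
Since $K_A$ is classical,
\[
I(VX;B^m|E^m)=w+I(K_A;B^m|E^mT)\le w+\kappa .
\]
Apply these bounds along a sequence that attains $W_\to(K)$. By Result~\ref{res:main}, every achievable pair with $K>0$ is a limit of pairs that satisfy Eq.~\eqref{eq:oneway}. The trivial POVM covers $K=0$.

{\it Achievability.} Treat $m$ copies as one, and put $U=(V,X)$. For $K=0$ use the protocol with no messages. Otherwise Alice measures $n$ copies. She sends a function of $V^n$ of length at most $n(H(V|B)+\delta)$ and a function of $X^n$ of length at most $n(H(X|BV)+\delta)$. By two uses of (F4), Bob recovers $U^n$. Even if Eve is given $V^n$, facts (F1) and (F2) yield a key at any rate below
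\begin{multline*}
H(X|EV)-H(X|BV)-2\delta\\
=I(X;B|V)-I(X;E|V)-2\delta .
\end{multline*}
This is the DW protocol~\cite{DW} with a compressed announcement of $V$. It remains to bound $w$ and $b$.

The key is secret and Bob can decode it, so $I(K_A;B^n|E^nT)\ge\kappa-2\eta$. Both $T$ and $K_A$ are functions of $U^n$. Hence
\[
w+\kappa-2\eta\le I(TK_A;B^n|E^n)\le nI(U;B|E).
\]
Fano's inequality gives $H(T|B^n)\ge nH(U|B)-o(n)$, while $T$ has at most $n(H(U|B)+2\delta)$ bits. Thus $b\le2\delta n+o(n)$. Letting $\delta\to0$, we obtain a one-way point $(K,\bar w,0)\in\mathcal S$ with $\bar w\le I(U;B|E)-K$. The construction of Sec.~D then achieves Eq.~\eqref{eq:oneway}, and Bob's share of the randomness is $P_B$.\qed

\subsection{Rates for isotropic states}

Let $X_q$ be Alice's bit after the random flip. We apply Result~\ref{res:oneway} with $m=1$ and constant $V$. We have
\[
I(X_q;B)=1-h(Q_q),\qquad I(X_q;BE)=1-h(q).
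\]
Eve's conditional states are block diagonal. The block without a bit error has weight $1-Q$ and phase error probability $g/(f+g)=s$. The block with a bit error has weight $Q$ and phase error probability $1/2$.

In a block with phase error probability $s'$, Eve's state given the unflipped bit $x$ is $\sqrt{1-s'}\ket0+(-1)^x\sqrt{s'}\ket1$ in a suitable basis. Her average state has entropy $h(s')$. Her state given $X_q$ has determinant $4q(1-q)s'(1-s')$. Its entropy is therefore $h(\lambda_q)$ for $s'=s$ and $h(q)$ for $s'=1/2$. This gives
\[
I(X_q;E)=Q[1-h(q)]+(1-Q)[h(s)-h(\lambda_q)].
\]
Also $H(AB)=h(Q)+Q+(1-Q)h(s)$. It follows that $I(X_q;B)-I(X_q;E)=K_q$ and
\[
I(X_q;B|E)=K_q+h(Q_q)-h(q).
\]
So $(K_q,R_q)$ satisfies Eq.~\eqref{eq:oneway}, and $P_B=0$. At $q=0$ we get $K_0=1-H(AB)$ and $R_0=H(AB)-h(Q)=I(X;E)$.

As $q\to0$, we have $h(Q_q)-h(Q)=O(q)$ and $\lambda_q=4s(1-s)q+O(q^2)$. Using $(1-Q)s=Q/2$, we find
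\begin{align*}
K_q-K_0&=\gamma\,q\log(1/q)+O(q),\\
R_q-R_0&=(1-2\gamma)\,q\log(1/q)+O(q),
\end{align*}
where $\gamma=Q+2Q(1-s)$. For $f<1$ we have $0<\gamma\le3Q$. The condition $K_0>0$ forces $f>4/5$, and so $Q<2/15$. Both leading coefficients are then positive, which proves Result~\ref{res:iso}.\qed

\subsection{Exact regions for erased states}

{\it Two-way.} Bob announces which copies were erased. The parties measure the others and obtain key at rate $(1-\epsilon)\log d$. Eve can read the erasure pattern from her own system, so $w\le H(T|E^m)=0$. Result~\ref{res:main} implies $2K_D\le I(A;B)=2(1-\epsilon)\log d$. Hence this key rate is optimal and $W=0$ throughout.

{\it One-way.} The purified state arises from maximally entangled pairs $A_jF_j$. An isometry passes $F_j$ to Bob with probability $1-\epsilon$, and otherwise to Eve. Let $U$ be the outcome of any POVM on $A^m$. Define
\[
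G(\theta):=\mathbb E\,I(U;F_\Omega),
\]
where the random set $\Omega$ contains each index independently with probability $\theta$. Then
\begin{gather*}
I(U;B^m)=G(1-\epsilon),\qquad I(U;E^m)=G(\epsilon),\\
I(U;B^mE^m)=G(1).
\end{gather*}
Differentiation gives $G'(\theta)=\sum_j\mathbb E\,I(U;F_j|F_{\Omega\setminus\{j\}})$. The $F_j$ are independent and maximally mixed, so
\[
I(U;F_j|F_{\Omega\setminus\{j\}})=\log d-H(F_j|F_{\Omega\setminus\{j\}}U).
\]
This is nonnegative, and by strong subadditivity it is nondecreasing in $\Omega$. So $G$ is nondecreasing and convex. For $\Delta(U):=I(U;B^m)-I(U;E^m)$ we conclude that
\begin{equation}\label{eq:convex}
0\le\frac{\Delta(U)}{1-2\epsilon}\le\frac{G(1)-G(\epsilon)}{1-\epsilon}=\frac{I(U;B^m|E^m)}{1-\epsilon}.
\end{equation}

Now take $U=(V,X)$. The first condition in Eq.~\eqref{eq:oneway} gives $mK\le\Delta(U)-\Delta(V)\le\Delta(U)$. The second condition and Eq.~\eqref{eq:convex} then give
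\[
K+R\le P-\frac{1-\epsilon}{1-2\epsilon}K ,
\]
which is the claimed bound on $R$. To bound $K$, refine $U$ to a rank-one POVM with outcome $U'$. Eve's output is a degraded version of Bob's, so
\[
\Delta(U')-\Delta(U)=I(U';B^m|U)-I(U';E^m|U)\ge0 .
\]
The state of $B^mE^m$ is pure given $U'$. Hence $\Delta(U')=m[H(B)-H(E)]=m(1-2\epsilon)\log d$.

The computational-basis measurement has $I(X;B|E)=(1-\epsilon)\log d$, so it attains both bounds at the largest key rate. The inequality $W_\to(\lambda K)\le\lambda W_\to(K)$ gives the rest of the region. This proves Result~\ref{res:erased}.\qed

\subsection{Local purity and common randomness}

Consider protocols of local operations and classical communication on $m\to\infty$ copies whose outputs are strings of $\kappa=O(m)$ bits, equal and uniform up to vanishing error. Let $D_\leftrightarrow$ be the supremum of the limits of $(\kappa-\log|T|)/m$, where $\log|T|$ is the number of bits sent. Any such protocol also counts as a key protocol with an empty key.

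Since $\bar w+\bar b\le I(A;B)$, Result~\ref{res:three} at $K=R=0$ gives the largest purity rate as $P_A+P_B+\max\bar b$. We show that $\max\bar b=D_\leftrightarrow$.

Given a common randomness protocol, let Alice announce her string in an extra round. This round contributes at least $I(K_A;K_B|T)\ge\kappa-\log|T|-o(m)$ to $b$. Hence $\max\bar b\ge D_\leftrightarrow$.

Conversely, run $n$ copies of any protocol and transmit each $T_i^n$ by (F4), as Ref.~\cite{Wilde26} does for two rounds. This costs at most $n\sum_i[H(T_i|S_iT_{<i})+\delta]$ bits and changes the state by $o(1)$. Both parties learn $T^n$ and hash it to $n(H(T)-2\delta)$ uniform bits. The net yield is $n(b-O(\delta))$, so $D_\leftrightarrow\ge\max\bar b$.\qed

\end{document}
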